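\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Algebraic Limit Cycles]{Algebraic Limit Cycles Beyond the
  Llibre--Ram\'irez--Sadovskaia Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hilbert's sixteenth problem for algebraic limit cycles asks how many
  limit cycles of a planar polynomial vector field of degree $n$ can lie on
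  algebraic curves.  Llibre, Ram\'irez and Sadovskaia conjectured in 2010
  that the maximum is $1+(n-1)(n-2)/2$.  This bound has been proved for
  fields whose invariant curves are generic or nodal.  We show that the
  conjecture is false in every degree $n\geq5$.  More precisely, we
  construct fields with at least $2+(n-1)(n-2)/2$ algebraic limit cycles,
  and with at least $3+(n-1)(n-2)/2$ if $n\geq9$ is odd.  The cycles are
  hyperbolic and lie on a single irreducible curve without singular points
  in the complex affine plane.  We also prove the upper bound $n^{2}/2$ for
  a class of configurations containing our examples.  The construction
  combines a cancellation of leading terms, caused by singularities of the
  curve at infinity, with an elementary form of patchworking.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's sixteenth problem has two parts.  The first is about the ovals of
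real algebraic curves and the second about the limit cycles of planar
polynomial vector fields.  The two parts meet in the study of
\emph{algebraic limit cycles}, i.\,e.\ of limit cycles which are ovals of
algebraic curves.  We write $A(n)$ for the supremum of the number of
algebraic limit cycles over all real polynomial vector fields of degree $n$
and set
\begin{displaymath}
  g_{n}=\frac{(n-1)(n-2)}{2}\,.
\end{displaymath}
By Harnack's theorem \cite{harnack}, a nonsingular curve of degree $n$ has
at most $g_{n}+1$ ovals.  This does not yield a bound for $A(n)$, since an
invariant curve may have a much larger degree than the field.

Lower bounds are obtained by prescribing the curve and constructing the
field.  Christopher \cite{christopher} showed that the ovals of any
nonsingular affine curve of degree $n$ are hyperbolic limit cycles of a
field of degree $n$.  Hence $A(n)\geq g_{n}+1$ for even $n$ and
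$A(n)\geq g_{n}$ for odd $n$.  Llibre, Ram\'irez and Sadovskaia \cite{lrs1}
proved that these two values are the exact maxima among all fields whose
invariant algebraic curves are generic.  Genericity includes here that the
curves are nonsingular and transversal to the line at infinity.  They also
exhibited a cubic field with two algebraic limit cycles and conjectured
that without any genericity assumption
\begin{equation}\label{eq:conj}
  A(n)=g_{n}+1\qquad\text{for all }n\geq2\,.
\end{equation}
Zhang \cite{zhang} established the conjectured upper bound for fields whose
invariant curves are nodal in the projective plane.  He also gave a weaker
quadratic bound in the non-dicritical case.  Degree bounds for invariant
curves in these two situations go back to Cerveau and Lins Neto \cite{cln}
and to Carnicer \cite{carnicer}, respectively.  Nonsingular affine curves
are studied further in \cite{lrs2}, and an account of the subject can be
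found in \cite{lr}.  We are not aware of an earlier example with more than
$g_{n}+1$ algebraic limit cycles.

We will work with invariant curves of degree $n+1$.  This raises two
difficulties.  Firstly, the obvious field of degree $n$ tangent to such a
curve is Hamiltonian and thus has no limit cycles.  We obtain a second
field by imposing a strong degeneracy of the curve at infinity.  Secondly,
this degeneracy removes almost all monomials of the two highest degrees
from the equation of the curve, so that it is no longer clear whether the
higher degree provides any additional ovals.

Our construction has accordingly an algebraic and a combinatorial part.  In
the algebraic part, we show that the monomials $x^{i}y^{j}$, $x^{i-1}y^{j}$
and $x^{i}y^{j-1}$ with $i+j=n+1$ and $i\neq j$ may be used together with
all monomials of degree less than $n$.  The ovals of any nonsingular curve
of this form are hyperbolic limit cycles of an explicit field of degree $n$
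(Proposition~\ref{prop:field}).  The closest precedent known to us is the
family of fields with invariant curves $x^{n+1}+g=0$, $\deg g\leq n-1$,
considered by Llibre, Ram\'irez and Sadovskaia (see \cite{lrs2,lr}).  In
the combinatorial part, we show that these few monomials suffice to surpass
the Harnack bound for degree $n$ (Proposition~\ref{prop:ovals}).  Here we
use Viro's patchworking \cite{viro} with the Harnack distribution of signs
\cite{iv}.  Since many lattice points of the Newton polygon are not
available to us, we give a direct proof of the required count.

Our main result, Theorem~\ref{thm:main}, implies that
\begin{displaymath}
  A(n)\geq g_{n}+2\quad\text{for all }n\geq5\,,\qquad
  A(n)\geq g_{n}+3\quad\text{for all odd }n\geq9\,.
\end{displaymath}
Thus \eqref{eq:conj} fails in every degree $n\geq5$.  The smallest case is
a quintic field with eight algebraic limit cycles.  As a complement,
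Proposition~\ref{prop:upper} bounds by $n^{2}/2$ the number of periodic
orbits to which a second, independent field of degree at most $n$ is
tangent.  This covers both Christopher's examples and ours.

The material is arranged as follows.  Section~\ref{sec:fields} constructs
the vector fields and Section~\ref{sec:ovals} the curves.  The two are
combined in Section~\ref{sec:count}, which also contains the upper bound.
Section~\ref{sec:examples} makes the quintic case explicit, and
Section~\ref{sec:conclusions} records what remains undecided.  The three
classical theorems on which our proofs rely are stated in
Appendix~\ref{sec:classical}.

\section{Vector Fields with a Prescribed Invariant Curve}
\label{sec:fields}

Throughout, a \emph{vector field} is a field
$X=P\partial_{x}+Q\partial_{y}$ with $P,Q\in\RR[x,y]$.  Its \emph{degree}
is the maximum of $\deg P$ and $\deg Q$.  We call a non-constant polynomial
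$f\in\RR[x,y]$ \emph{nonsingular}, if $f$, $f_{x}$ and $f_{y}$ have no
common zero in $\CC^{2}$.  Its real zero set is then a closed
one-dimensional submanifold of $\RR^{2}$.  The compact connected components
of this submanifold are the \emph{ovals} of $f$.

\begin{definition}
  A \emph{limit cycle} of $X$ is a periodic orbit which is isolated among
  the periodic orbits.  It is \emph{algebraic}, if it is contained in the
  zero set of a non-zero polynomial.  It is \emph{hyperbolic}, if the
  derivative of its return map is different from $1$.
\end{definition}

Let $H_{f}=f_{y}\partial_{x}-f_{x}\partial_{y}$ denote the Hamiltonian
field of $f$.  The standard ansatz for a field leaving the curve $f=0$
invariant (see e.\,g.\ \cite{christopher,lr}) is
\begin{equation}\label{eq:ansatz}
  X=aH_{f}+fW
\end{equation}
with a polynomial $a$ and a vector field $W$.  Indeed, we have then
$Xf=(Wf)f$.  For fixed $f$, the requirement $\deg X\leq n$ is a linear
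system for the coefficients of $a$ and $W$.  If $\deg f=n+1$, it always has
the solutions with $a$ constant and $W=0$.  The next lemma shows where we
have to look for further solutions of low degree.  It explains our choice
of curves, but is not needed in the later proofs.

\begin{lemma}\label{lem:leading}
  Let $f$ have degree $n+1$ and leading form $F$.  Assume that the field
  \eqref{eq:ansatz} has degree at most $n$ and that
  $k=\max\{\deg a,\,1+\deg W\}$ is positive.  Then $F$ has at most $k$
  pairwise non-proportional linear factors over $\CC$.
\end{lemma}

\begin{proof}
  We denote homogeneous components by subscripts.  The terms of degree
  $n+k$ in \eqref{eq:ansatz} give $a_{k}H_{F}+FW_{k-1}=0$.  By the
  definition of $k$, this forces $a_{k}\neq0$.  If a linear form $\lambda$
  divides $F$ with multiplicity $m\geq1$, then $\lambda^{m}$ divides both
  $a_{k}F_{x}$ and $a_{k}F_{y}$, but not both $F_{x}$ and $F_{y}$.  Hence
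  $\lambda$ divides $a_{k}$.
\end{proof}

We will use a quadratic polynomial $a$ and therefore take a monomial as
leading form.  The cancellation has to occur in two consecutive degrees,
which also restricts the terms of degree $n$ in $f$.

\begin{definition}\label{def:type}
  Let $i,j$ be positive integers with $i+j=n+1$.  A real polynomial is
  \emph{of type} $(i,j)$, if it has the form
  \begin{equation}\label{eq:type}
    f=\rho\,x^{i}y^{j}+\alpha\,x^{i-1}y^{j}+\beta\,x^{i}y^{j-1}+g
  \end{equation}
  with $\rho,\alpha,\beta\in\RR$, $\rho\neq0$ and $\deg g\leq n-1$.
\end{definition}

Given such a polynomial and a constant $c\in\RR$, we set
\begin{displaymath}
  \xi=x+\frac{\alpha}{i\rho}\,,\qquad
  \eta=y+\frac{\beta}{j\rho}\,,\qquad
  a=\xi\eta+c
\end{displaymath}
and consider the following instance of \eqref{eq:ansatz}:
\begin{equation}\label{eq:field}
  X_{c}=(af_{y}-j\xi f)\,\partial_{x}-(af_{x}-i\eta f)\,\partial_{y}\,.
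\end{equation}
The hyperbolicity argument in the next proof follows the idea of
\cite{christopher}: the integral of the divergence is turned into an area
integral whose integrand has a fixed sign.

\begin{proposition}\label{prop:field}
  Let $f$ be a nonsingular polynomial of type $(i,j)$ with $i\neq j$.  For
  all sufficiently large $c>0$, the field $X_{c}$ has degree $n$ and every
  oval of $f$ is a hyperbolic limit cycle of $X_{c}$.
\end{proposition}

\begin{proof}
  By the choice of $\xi$ and $\eta$, the polynomials $f$ and
  $\rho\xi^{i}\eta^{j}$ have the same terms of degrees $n+1$ and $n$.  Thus
  $f=\rho\xi^{i}\eta^{j}+h$ with $\deg h\leq n-1$.  The operators
  $\xi\partial_{x}-i$ and $\eta\partial_{y}-j$ annihilate
  $\xi^{i}\eta^{j}$, so that
  \begin{displaymath}
    X_{c}=cH_{f}+\xi(\eta h_{y}-jh)\,\partial_{x}
                -\eta(\xi h_{x}-ih)\,\partial_{y}\,.
  \end{displaymath}
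  The field $H_{f}$ has degree $n$.  The remaining terms have degree at
  most $n$ and do not depend on $c$.  Hence $\deg X_{c}=n$ for all but at
  most one value of $c$.

  A real algebraic curve has only finitely many connected components.  For
  large $c>0$, we therefore have $a>0$ on a disc containing all ovals of
  $f$.  Let $\gamma$ be an oval and $D$ the region enclosed by it.  Along
  $\gamma$, we have $X_{c}=aH_{f}$.  This field is tangent to $\gamma$ and
  has no zero on it, so $\gamma$ is a periodic orbit.  Let $\tau$ be its
  period.

  Differentiating \eqref{eq:field}, we find
  \begin{displaymath}
    \dv X_{c}=(i+1)\,\eta f_{y}-(j+1)\,\xi f_{x}+(i-j)f\,.
  \end{displaymath}
  If $s$ denotes the time along $\gamma$, then $f=0$, $f_{y}\,ds=dx/a$ and
  $f_{x}\,ds=-dy/a$ on $\gamma$.  Since $da=\eta\,dx+\xi\,dy$, it follows
  that
  \begin{displaymath}
    \int_{0}^{\tau}\dv X_{c}\,ds
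    =(j+1)\oint_{\gamma}\frac{da}{a}+(i-j)\oint_{\gamma}\frac{\eta\,dx}{a}\,.
  \end{displaymath}
  The first integral on the right vanishes, as $a$ is positive on $\gamma$.
  For the second one, we use $\partial_{y}(\eta/a)=c/a^{2}$ and Green's
  formula on $D$.  This yields
  \begin{displaymath}
    \int_{0}^{\tau}\dv X_{c}\,ds=\pm(i-j)\,c\iint_{D}\frac{dx\,dy}{a^{2}}\neq0\,,
  \end{displaymath}
  where the sign depends on the direction of the flow along $\gamma$.  The
  assertion now follows from Theorem~\ref{thm:poincare}.
\end{proof}

\begin{remark}
  The coefficients $\alpha$ and $\beta$ can be removed by a translation and
  hence do not enlarge the class of curves up to affine equivalence.  They
  matter nevertheless for the next section.  The construction given there
  is tied to the coordinate axes, and it needs a monomial of degree $n$ in
  these coordinates.
\end{remark}

\section{Curves with Many Ovals}\label{sec:ovals}

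In this section we fix integers $i>j\geq2$ and set $n=i+j-1$.  Our goal is
a polynomial of type $(i,j)$ with one oval for each of its monomials that
lies in the interior of its Newton polygon.  We write $e=(i,j)$ and
introduce the sets of exponents
\begin{gather*}
  T=\bigl\{\,(p,q)\in\NN_{0}^{2}\mid p+q\leq n-1\,\bigr\}\,,\qquad
  T_{+}=\bigl\{\,(p,q)\in T\mid p,q\geq1\,\bigr\}\,,\\
  B=\begin{cases}
    \{(i-1,j)\} & \text{if }j=2\,,\\
    \{(i-1,j),\,(i,j-1)\} & \text{if }j\geq3\,,
  \end{cases}\\
  S'=T\cup B\,,\qquad S=S'\cup\{e\}\,,\qquad I=T_{+}\cup B\,.
\end{gather*}
Note that $|T_{+}|=g_{n}$.  Any polynomial with exponents in $S$ and a
non-zero coefficient at $e$ is of type $(i,j)$.  Let $\Delta$ be the convex
quadrilateral with the vertices $(0,0)$, $(n-1,0)$, $e$ and $(0,n-1)$.  For
$u,v\in\ZZ^{2}$, we write $u\equiv v$, if $u-v\in2\ZZ^{2}$.

\begin{lemma}\label{lem:lattice}
  These sets have the following properties.
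  \begin{enumerate}[label=\textup{(\roman*)}]
  \item We have $\conv S=\Delta$.  The points of $I$ are interior to
    $\Delta$ and the points of $T_{+}$ are interior to $\conv S'$.
  \item If $u,v\in S'$ are distinct and $u\equiv v$, then $(u+v)/2\in T$.
  \item No point $u\in B$ satisfies $u\equiv e$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The line $p+q=n$ passes through the midpoints of the two edges of
  $\Delta$ ending in $e$.  A point on this line is therefore interior to
  $\Delta$, if and only if $p>i/2$ and $q>j/2$.  This holds for $(i-1,j)$
  because $i\geq3$, and for $(i,j-1)$ if $j\geq3$.  In particular,
  $\conv S=\Delta$.  A point of $T_{+}$ lies either in the interior of the
  triangle $\conv T$ or in the relative interior of its side $p+q=n-1$.
  Since $B$ contains a point beyond this side, we obtain (i).

  For (ii), note first that $u$ and $v$ cannot both lie in $B$, as they
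  would then differ by $\pm(1,-1)$.  If both lie in $T$, the claim is
  clear.  If one lies in $B$, then its coordinate sum is $n$ and, by
  parity, the coordinate sum of the other one is at most $n-2$.  Thus the
  midpoint is a lattice point with coordinate sum at most $n-1$.  Finally,
  (iii) holds because each point of $B$ differs from $e$ by a unit vector.
\end{proof}

We now assign weights to the exponents.  Let $\nu(v)=|v|^{2}$ be the
squared Euclidean norm for $v\in S'$ and let $\nu(e)=M$, where the constant
$M$ is still to be chosen.  For each $v\in S$, we define an affine function
on $\RR^{2}$ by
\begin{displaymath}
  \ell_{v}(w)=2\langle v,w\rangle-\nu(v)\,.
\end{displaymath}
It will measure the size of the corresponding monomial on a logarithmic
scale.  With each $u\in I$ we associate the convex set
\begin{displaymath}
  Q_{u}=\bigl\{\,w\in\RR^{2}\mid
    \ell_{v}(w)\leq\ell_{u}(w)+\tfrac12\ \text{ for all }v\in S\,\bigr\}\,.
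\end{displaymath}

\begin{lemma}\label{lem:cells}
  For sufficiently large $M$, every $u\in I$ has the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $\ell_{v}(u)\leq\ell_{u}(u)-1$ for all $v\in S\setminus\{u\}$.
  \item $Q_{u}$ is a compact convex polygon containing $u$ in its interior.
  \item $\ell_{v}\leq\ell_{u}-1$ on $Q_{u}$ for all $v\in S\setminus\{u\}$
    with $v\equiv u$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A ray contained in $Q_{u}$ would have a direction $d\neq0$ with
  $\langle v-u,d\rangle\leq0$ for all $v\in S$.  This is impossible, as $u$
  is interior to $\conv S$.  Hence $Q_{u}$ is compact for every $M$.  For
  $u\in T_{+}$, let $Q'_{u}\supseteq Q_{u}$ be the set defined only by the
  inequalities with $v\in S'$.  It does not depend on $M$, and it is compact
  by the same argument and Lemma~\ref{lem:lattice}(i).  We can therefore
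  choose $M$ so large that $\ell_{e}\leq\ell_{u}-1$ on $Q'_{u}$ for all
  $u\in T_{+}$ and that $\ell_{e}(u)\leq\ell_{u}(u)-1$ for all $u\in I$.

  For $v\in S'\setminus\{u\}$, we have
  $\ell_{u}(u)-\ell_{v}(u)=|u-v|^{2}\geq1$.  Together with the choice of
  $M$, this proves (i) and hence also (ii).

  Now let $v\neq u$ with $v\equiv u$.  If $v=e$, then $u\in T_{+}$ by
  Lemma~\ref{lem:lattice}(iii), and (iii) holds by the choice of $M$.
  Otherwise, the midpoint $m=(u+v)/2$ lies in $T$ by
  Lemma~\ref{lem:lattice}(ii).  The parallelogram law gives
  \begin{equation}\label{eq:midpoint}
    \ell_{v}=2\ell_{m}-\ell_{u}-\tfrac12|u-v|^{2}\,.
  \end{equation}
  On $Q_{u}$ we have $2\ell_{m}\leq2\ell_{u}+1$.  Since $|u-v|^{2}\geq4$,
  we obtain $\ell_{v}\leq\ell_{u}-1$ there.
\end{proof}

We fix such a value of $M$ and a real number $t\geq|S|$.  Note that $t>4$
and $t\geq n$.  Our curve will be a small perturbation of the zero set of
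\begin{equation}\label{eq:viro}
  f_{0}=\sum_{(p,q)\in S}(-1)^{pq}\,t^{-\nu(p,q)}\,x^{p}y^{q}\,.
\end{equation}

\begin{lemma}\label{lem:discs}
  There exist pairwise disjoint closed topological discs
  $D_{u}\subset\RR^{2}$, $u\in I$, which do not meet the coordinate axes
  and have the following property: $f_{0}$ has a constant non-zero sign on
  the boundary of $D_{u}$ and the opposite sign at some interior point.
\end{lemma}

\begin{proof}
  For $u=(p,q)\in I$, the map
  \begin{displaymath}
    \phi_{u}(w_{1},w_{2})=
    \bigl((-1)^{q+1}t^{2w_{1}},\,(-1)^{p+1}t^{2w_{2}}\bigr)
  \end{displaymath}
  is a homeomorphism from $\RR^{2}$ onto an open quadrant.  We set
  $D_{u}=\phi_{u}(Q_{u})$.  If $u\not\equiv v$, then $D_{u}$ and $D_{v}$
  lie in different quadrants.  If $u\equiv v$ and $u\neq v$, then
  $\phi_{u}=\phi_{v}$.  In this case, Lemma~\ref{lem:cells}(iii) gives
  $\ell_{v}<\ell_{u}$ on $Q_{u}$ and $\ell_{u}<\ell_{v}$ on $Q_{v}$.  Hence
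  the discs are pairwise disjoint.

  At the point $\phi_{u}(w)$, the term of \eqref{eq:viro} with the exponent
  $v=(p',q')$ has the absolute value $t^{\ell_{v}(w)}$.  Its sign is $-1$
  raised to the power
  \begin{displaymath}
    p'q'+(q+1)p'+(p+1)q'=(p'+p+1)(q'+q+1)-(p+1)(q+1)\,.
  \end{displaymath}
  The first product on the right is odd, if and only if $v\equiv u$.  With
  $\sigma_{u}=(-1)^{(p+1)(q+1)}$, we thus have
  \begin{equation}\label{eq:signs}
    \sigma_{u}\,t^{-\ell_{u}(w)}f_{0}\bigl(\phi_{u}(w)\bigr)=
    \sum_{\substack{v\in S\\ v\not\equiv u}}t^{\ell_{v}(w)-\ell_{u}(w)}
    -\sum_{\substack{v\in S\\ v\equiv u}}t^{\ell_{v}(w)-\ell_{u}(w)}\,.
  \end{equation}
  For $w=u$, the second sum is at least $1$, whereas the first one is at
  most $(|S|-1)/t<1$ by Lemma~\ref{lem:cells}(i).  So \eqref{eq:signs} is
  negative at this interior point of $Q_{u}$.

  If $w$ lies on the boundary of $Q_{u}$, then
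  $\ell_{v}(w)=\ell_{u}(w)+\frac12$ for some $v\in S$.  By
  Lemma~\ref{lem:cells}(iii), this exponent satisfies $v\not\equiv u$.  The
  first sum is therefore at least $\sqrt{t}>2$.  By the same part of the
  lemma, the second sum is at most $1+(|S|-1)/t<2$.  Hence \eqref{eq:signs}
  is positive on the whole boundary.
\end{proof}

Each of these discs will contain an oval.  The curve has in addition a
component meeting the $x$-axis.  It is an oval, too, provided that the
whole real curve is bounded.

\begin{lemma}\label{lem:compact}
  Assume that $i$ and $j$ are even.  Let $f$ be a real polynomial with
  exponents in $S$ whose coefficients of $x^{n-1}$, $x^{i}y^{j}$ and
  $y^{n-1}$ are positive.  Then the real zero set of $f$ is compact.
\end{lemma}

\begin{proof}
  The number $n-1=i+j-2$ is even and positive.  Thus the three monomials
  are non-negative on $\RR^{2}$ and their sum $\mu(x,y)$ tends to infinity
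  with $|x|+|y|$.  Apart from their end points, the two edges of $\Delta$
  ending in $e$ can contain only lattice points with the coordinate sum
  $n$.  By Lemma~\ref{lem:lattice}(i), no such point on these edges belongs
  to $S$.  Hence every exponent $(p,q)\in S$ other than $(n-1,0)$, $e$ and
  $(0,n-1)$ can be written as
  \begin{displaymath}
    (p,q)=\lambda_{1}(n-1,0)+\lambda_{2}e+\lambda_{3}(0,n-1)
  \end{displaymath}
  with $\lambda_{k}\geq0$ and
  $\lambda=\lambda_{1}+\lambda_{2}+\lambda_{3}<1$.  This implies
  $|x^{p}y^{q}|\leq\mu^{\lambda}$.  Consequently, there is a constant
  $\kappa>0$ such that $f\geq\kappa\mu-o(\mu)$ at infinity, and $f$ is
  positive outside a bounded set.
\end{proof}

\begin{proposition}\label{prop:ovals}
  There exists a nonsingular polynomial of type $(i,j)$ which is
  irreducible over $\CC$ and has at least $g_{n}+|B|$ ovals.  If $i$ and
  $j$ are even, it can be chosen with at least $g_{n}+|B|+1$ ovals.
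\end{proposition}

\begin{proof}
  The only exponents in $S$ of the form $(p,0)$ are those in $T$.  Hence
  $f_{0}(0,0)=1$ and
  \begin{displaymath}
    f_{0}(-t^{2},0)=\sum_{p=0}^{n-1}(-1)^{p}\,t^{2p-p^{2}}\leq-t+(n-1)<0\,.
  \end{displaymath}
  The signs of these two values, the signs of the coefficients of $f_{0}$
  and the sign conditions of Lemma~\ref{lem:discs} all persist under small
  changes of the coefficients.  They therefore hold on an open
  neighbourhood of $f_{0}$ in the space $\RR^{S}$ of real polynomials with
  exponents in $S$.  This neighbourhood is Zariski dense in $\CC^{S}$.  By
  Theorem~\ref{thm:bertini}, it contains a polynomial $f$ which is
  nonsingular and irreducible over $\CC$.

  For each $u\in I$, the polynomial $f$ has a zero in the interior of
  $D_{u}$ and none on the boundary.  The connected component of the real
  curve through this zero is thus contained in $D_{u}$ and is an oval.  As
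  the discs are disjoint, we obtain $|I|=g_{n}+|B|$ different ovals, none
  of which meets a coordinate axis.

  Furthermore, $f$ has a zero on the $x$-axis between $(-t^{2},0)$ and the
  origin.  If $i$ and $j$ are even, then the component through this zero is
  compact by Lemma~\ref{lem:compact} and provides one more oval.
\end{proof}

\section{The Number of Algebraic Limit Cycles}\label{sec:count}

It only remains to choose the type $(i,j)$ for a given degree $n$.

\begin{theorem}\label{thm:main}
  For every $n\geq5$, there exists a real planar polynomial vector field of
  degree $n$ with at least $g_{n}+2$ algebraic limit cycles.  For every odd
  $n\geq9$, there exists one with at least $g_{n}+3$.  In both cases, these
  limit cycles are hyperbolic and are ovals of one nonsingular polynomial
  of degree $n+1$ which is irreducible over $\CC$.  In particular, the
  conjectured equality \eqref{eq:conj} is false for every $n\geq5$.
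\end{theorem}

\begin{proof}
  We choose $(i,j)$ according to the following table.  In each line, we
  have $i+j=n+1$ and $i>j\geq2$.  The last column is the number of ovals
  guaranteed by Proposition~\ref{prop:ovals}.
  \begin{displaymath}
    \begin{array}{l|c|c|c|c}
      \text{degree} & (i,j) & |B| & i\text{ and }j\text{ even} & \text{ovals}\\
      \hline
      n=5\text{ or }n=7   & (n-1,2) & 1 & \text{yes} & g_{n}+2\\
      n\geq6\text{ even}  & (n-2,3) & 2 & \text{no}  & g_{n}+2\\
      n\geq9\text{ odd}   & (n-3,4) & 2 & \text{yes} & g_{n}+3
    \end{array}
  \end{displaymath}
  Since $i\neq j$, Proposition~\ref{prop:field} applies.  For large $c$,
  the field \eqref{eq:field} has degree $n$ and all these ovals are
  hyperbolic limit cycles of it.
\end{proof}

\begin{remark}\label{rem:infinity}
  Theorem~\ref{thm:main} is consistent with the upper bounds of
  \cite{lrs1,zhang}, as our curves violate their hypotheses at infinity.
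  If we homogenise \eqref{eq:type} with a variable $z$ and set $y=1$, we
  obtain near the point $(0:1:0)$ the local equation
  \begin{displaymath}
    \rho x^{i}+z(\alpha x^{i-1}+\beta x^{i})+z^{2}r(x,z)=0\,.
  \end{displaymath}
  Here $r(0,0)$ is the coefficient of $y^{n-1}$ in $f$, which is non-zero
  in our examples.  As $i\geq3$, the terms of lowest order are a multiple
  of $z^{2}$.  The projective curve thus has a singular point which is not
  a node.  So the conjectured bound cannot be rescued by requiring that the
  curve carrying the limit cycles be irreducible and nonsingular in
  $\CC^{2}$.
\end{remark}

The limit cycles of Theorem~\ref{thm:main} are invariant under two
independent fields of degree $n$, namely $X_{c}$ and $H_{f}$.  Indeed,
$\det(X_{c},H_{f})=-X_{c}f$ cannot vanish identically, because a field with
a non-constant polynomial first integral has no limit cycles.  The same
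observation applies to the examples in \cite{christopher}.  We now show
that no construction with this feature can improve the leading term of
$g_{n}$, whatever the degree and the singularities of the curve are.

\begin{proposition}\label{prop:upper}
  Let $X$ and $Y$ be vector fields of degree at most $n$ such that
  $\det(X,Y)$ is not the zero polynomial.  Then $X$ has at most $n^{2}/2$
  periodic orbits to which $Y$ is everywhere tangent.
\end{proposition}

\begin{proof}
  For a non-zero real linear form $\lambda$, consider the two polynomials
  $X\lambda$ and $Y\lambda$, which have degree at most $n$.  Any
  irreducible complex curve $Z$ on which both vanish is one of the finitely
  many components of the curve $\det(X,Y)=0$.  If $X$ does not vanish
  identically on $Z$, then $Z$ determines $\lambda$ up to a scalar.  We may
  therefore choose $\lambda$ such that $X$ vanishes on every curve
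  contained in the common zero set of $X\lambda$ and $Y\lambda$.  Then
  every common zero at which $X\neq0$ is isolated in $\CC^{2}$.

  Let $\gamma$ be a periodic orbit of $X$ to which $Y$ is tangent.  The
  restriction of $\lambda$ to $\gamma$ attains its maximum and its minimum
  at two different points.  At both, $X\lambda$ and $Y\lambda$ vanish and
  $X$ does not.  Different orbits are disjoint, so $N$ such orbits yield
  $2N$ isolated common zeros.  Theorem~\ref{thm:bezout} gives
  $2N\leq n^{2}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:quintic}
  Let $n=5$ and $(i,j)=(4,2)$, so that $B=\{(3,2)\}$ and $|S|=17$.  Here we
  may take $M=|e|^{2}=20$.  Indeed, parts (i) and (ii) of
  Lemma~\ref{lem:cells} then follow as in its proof, with $e$ treated like
  the other exponents.  The only point of $I$ congruent to $e$ is $(2,2)$,
  and the midpoint $(3,2)$ of these two points lies in $S$.  Thus
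  \eqref{eq:midpoint} yields part (iii) in all cases.

  We may also lower $t$ to $10$.  At $w=u$, at most four exponents have
  distance $1$ from $u$, so that the first sum in \eqref{eq:signs} is at
  most $4/10+12/100<1$.  On the boundary of $Q_{u}$, the second sum is at
  most $1+16/10<\sqrt{10}$.  Finally, $f_{0}(-100,0)\leq-10+4<0$.  We
  arrive at the sextic
  \begin{displaymath}
    f=\sum_{p+q\leq4}(-1)^{pq}\,10^{-p^{2}-q^{2}}x^{p}y^{q}
      +10^{-13}x^{3}y^{2}+10^{-20}x^{4}y^{2}-\varepsilon\,,
  \end{displaymath}
  where $\varepsilon$ is any real number which is sufficiently close to $0$
  and different from the finitely many critical values of $f_{0}$.  Seven
  ovals of $f$ lie in the open quadrants as follows:
  \begin{displaymath}
    \begin{array}{c|c|c|c|c}
      \text{signs of }(x,y) & (+,+) & (-,+) & (+,-) & (-,-)\\
      \hline
      u\in I & (1,1),\,(3,1),\,(1,3) & (1,2),\,(3,2) & (2,1) & (2,2)
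    \end{array}
  \end{displaymath}
  An eighth oval meets the negative $x$-axis.  With $\xi=x+10^{7}/4$, the
  field \eqref{eq:field} corresponds to the system
  \begin{displaymath}
    \dot{x}=(\xi y+c)f_{y}-2\xi f\,,\qquad
    \dot{y}=-(\xi y+c)f_{x}+4yf\,.
  \end{displaymath}
  All terms of degrees six and seven cancel on the right hand sides.  For
  large $c$, this quintic system has eight hyperbolic algebraic limit
  cycles, whereas \eqref{eq:conj} permits only seven.
\end{example}

\begin{example}
  In the lowest degrees, the conjectured maximum and the lower bound of
  Theorem~\ref{thm:main} compare as follows:
  \begin{displaymath}
    \begin{array}{l|cccccc}
      n & 5 & 6 & 7 & 8 & 9 & 10\\
      \hline
      \text{type }(i,j) & (4,2) & (4,3) & (6,2) & (6,3) & (6,4) & (8,3)\\
      \text{conjectured maximum} & 7 & 11 & 16 & 22 & 29 & 37\\
      \text{lower bound} & 8 & 12 & 17 & 23 & 31 & 38
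    \end{array}
  \end{displaymath}
  For $n=4$, the type $(3,2)$ yields $g_{4}+1=4$ algebraic limit cycles.
  Thus our construction reaches the conjectured value in this degree, but
  does not exceed it.
\end{example}

\section{Conclusions}\label{sec:conclusions}

We disproved the conjecture of Llibre, Ram\'irez and Sadovskaia in every
degree $n\geq5$.  The additional limit cycles come from curves of degree
$n+1$ whose singularities all lie at infinity.  These singularities make
room for a tangent field of degree $n$ which is not Hamiltonian, and they
leave enough monomials for more than $g_{n}+1$ ovals.

We have not determined $A(n)$, and we have not proved an upper bound valid
for all fields of degree $n$.  Our examples also do not decide the
conjecture in the degrees two, three and four.  For limit cycles shared by
two independent fields in the sense of Proposition~\ref{prop:upper}, the
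maximal number lies between $g_{n}+2$ and $n^{2}/2$ for $n\geq5$.  The
difference between these bounds is linear in $n$, whereas our gain over the
conjectured value is bounded.

This leads to the question whether $A(n)-g_{n}$ is unbounded.  The polygon
$\Delta$ has about $n/2$ interior lattice points on the line $p+q=n$.  At
most two of them correspond to monomials permitted by
Definition~\ref{def:type}, and only these contribute ovals in our
construction.  By Proposition~\ref{prop:field}, any nonsingular polynomial
of type $(i,j)$ with $i\neq j$ and more ovals would immediately improve
Theorem~\ref{thm:main}.

\appendix

\section{Classical Results Used in the Proofs}\label{sec:classical}

The first result is Poincar\'e's formula for the derivative of the return
map; see e.\,g.\ \cite[Sect.~3.4]{perko}.

\begin{theorem}\label{thm:poincare}
  Let $\gamma$ be a periodic orbit of period $\tau$ of a smooth planar
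  vector field $X$.  The derivative of the return map at $\gamma$ equals
  $\exp\int_{0}^{\tau}\dv X\bigl(\gamma(s)\bigr)\,ds$.  In particular,
  $\gamma$ is a hyperbolic limit cycle, if this integral is non-zero.
\end{theorem}

The second one is Bertini's theorem \cite[Thm.~6.3]{jouanolou}, applied to
the embedding of $\CC^{2}$ defined by a set of monomials.

\begin{theorem}\label{thm:bertini}
  Let $S\subset\NN_{0}^{2}$ be a finite set containing $(0,0)$, $(1,0)$ and
  $(0,1)$.  The space $\CC^{S}$ of polynomials with exponents in $S$ has a
  non-empty Zariski open subset whose elements $f$ are irreducible and
  satisfy $df\neq0$ at each of their zeros in $\CC^{2}$.
\end{theorem}

Finally, we use B\'ezout's theorem in a form which permits common
components; see \cite[Ex.~12.3.1]{fulton}.

\begin{theorem}\label{thm:bezout}
  The common zero set in $\CC^{2}$ of two polynomials of degree at most $n$
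  has at most $n^{2}$ isolated points.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{carnicer}
M.~M. Carnicer, \emph{The Poincar\'e problem in the nondicritical case},
Ann. of Math. (2) \textbf{140} (1994), 289--294.

\bibitem{cln}
D.~Cerveau and A.~Lins Neto, \emph{Holomorphic foliations in
  $\mathbf{CP}(2)$ having an invariant algebraic curve}, Ann. Inst. Fourier
\textbf{41} (1991), 883--903.

\bibitem{christopher}
C.~Christopher, \emph{Polynomial vector fields with prescribed algebraic
  limit cycles}, Geom. Dedicata \textbf{88} (2001), 255--258.

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{harnack}
A.~Harnack, \emph{Ueber die Vieltheiligkeit der ebenen algebraischen
  Curven}, Math. Ann. \textbf{10} (1876), 189--198.

\bibitem{iv}
I.~Itenberg and O.~Viro, \emph{Patchworking algebraic curves disproves the
  Ragsdale conjecture}, Math. Intelligencer \textbf{18} (1996), no.~4,
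19--28.

\bibitem{jouanolou}
J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress
in Mathematics, vol.~42, Birkh\"auser, Boston, 1983.

\bibitem{lr}
J.~Llibre and R.~Ram\'irez, \emph{Inverse problems in ordinary differential
  equations and applications}, Progress in Mathematics, vol.~313,
Birkh\"auser, Cham, 2016.

\bibitem{lrs1}
J.~Llibre, R.~Ram\'irez, and N.~Sadovskaia, \emph{On the 16th Hilbert
  problem for algebraic limit cycles}, J. Differential Equations
\textbf{248} (2010), 1401--1409.

\bibitem{lrs2}
J.~Llibre, R.~Ram\'irez, and N.~Sadovskaia, \emph{On the 16th Hilbert
  problem for limit cycles on non-singular algebraic curves},
J. Differential Equations \textbf{250} (2011), 983--999.

\bibitem{perko}
L.~Perko, \emph{Differential equations and dynamical systems}, 3rd ed.,
Springer, New York, 2001.

\bibitem{viro}
O.~Viro, \emph{Gluing of plane real algebraic curves and constructions of
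  curves of degrees 6 and 7}, Topology (Leningrad, 1982), Lecture Notes in
Mathematics, vol.~1060, Springer, Berlin, 1984, pp.~187--200.

\bibitem{zhang}
X.~Zhang, \emph{The 16th Hilbert problem on algebraic limit cycles},
J. Differential Equations \textbf{251} (2011), 1778--1789.

\end{thebibliography}

\end{document}
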